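# The closure of the universal Brill–Noether locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal Brill–Noether locus $\mathcal W^r_d$ generalizes the universal theta divisor, and its most direct extension to a compactified universal Jacobian is its Zariski closure. We decide, outside a bounded range of codimensions, whether the class of this closure is tautological over curves of compact type. It is tautological when $r+1$ or $g-d+r$ is at most $2$. When both numbers are at least $3$ and one is at least $37$, it is not tautological, for any stability parameter and any genus with nonnegative Brill–Noether number.

The proof is a boundary formula that recovers, from the closure, classes of very special curves of lower genus. We deduce that the higher rank analogues of the divisors of Logan and Müller lie in no finitely generated extension of the tautological rings.

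## 1. Introduction

This paper concerns the problem of extending Brill–Noether loci from smooth curves to stable curves. Let $\mathcal J^d_{g,n}\to\mathcal M_{g,n}$ be the universal Jacobian, and suppose that
$$\rho=g-(r+1)(g-d+r)\ge 0 .$$
The locus of line bundles with at least $r+1$ sections then has a unique component $\mathcal W^r_d$ that dominates $\mathcal M_{g,n}$. Every nondegenerate stability parameter $\phi$ defines a compactified universal Jacobian $\overline{\mathcal J}^d_{g,n}(\phi)$ [KP17, KP19], and one would like to know the class of the closure $\overline{\mathcal W}^r_d$ in it.

The theta divisor is the case $(r,d)=(0,g-1)$. Kass and Pagani [KP17] extend it as a determinantal divisor for every $\phi$ and compute how this extension changes across walls. They show that it is the closure when $\phi$ is adjacent to the canonical parameter. The closures of its pullbacks to $\mathcal M_{g,n}$ were computed by Logan [Log] and Müller [Mül].

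In higher codimension, most progress has concerned the determinantal extensions $\mathsf w^r_d(\phi)$ given by the Thom–Porteous formula. Pagani, Ricolfi and van Zelm [PRvZ] studied their pullbacks by Abel–Jacobi sections, and Molcho [Mol] proved that these pullbacks are tautological. Abreu and Pagani [AP] found the wall-crossing formula for $r=0$, and they point out that the closure is much harder to control. For $r=d=0$ its class is given by the universal double ramification formula [BHPSS]. One might hope that in every rank the closure differs from $\mathsf w^r_d(\phi)$ by tautological boundary terms. Our main result shows that this fails beyond pencils.

**Theorem** (Theorems 5.1 and 5.3). *Assume that $\rho\ge0$ and $g-d+r\ge1$.*

1. *If $\min(r+1,\,g-d+r)\le2$, then the Chow class of $\overline{\mathcal W}^r_d$ is tautological over the locus of curves of compact type.*
2. *If $\min(r+1,\,g-d+r)\ge3$ and $\max(r+1,\,g-d+r)\ge37$, then the cohomology class of $\overline{\mathcal W}^r_d$ is not tautological over that locus. In particular, it is not tautological on any $\overline{\mathcal J}^d_{g,n}(\phi)$.*

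The two parts cover every case of codimension greater than $36^2$, including those with $\rho=0$. In the range of part (2), no choice of $\phi$ and no tautological correction turns $\mathsf w^r_d(\phi)$ into the class of the closure.

Although $\mathcal W^r_d$ is defined by the general curve, its closure detects the most special curves of lower genus. We measure speciality by the ramification of $(r+1)$-dimensional spaces of sections at a point.

**Theorem** (Theorem 4.2). *Let $r\ge1$, $h\ge2$, $g-d+r\ge3h+1$ and $\rho\ge0$. Let $\mathcal U\subset\mathcal M_h$ be a nonempty open substack. Let $Z$ be the locus of triples $(C,p,L)$ over $\mathcal U$ where this ramification is largest. Then a Künneth component of the restriction of $[\overline{\mathcal W}^r_d]$ to the boundary equals, over $\mathcal U$, a positive combination of the components of $Z$ of maximal dimension.*

For $r\ge2$ we can choose $\mathcal U$ so that $Z$ lies over the bielliptic locus. The class of that locus in $\mathcal M_{12}$ is not tautological by a theorem of van Zelm [vZ], which builds on work of Graber and Pandharipande [GP] and was extended in [Lia, ACC+]. Letting $h$ grow gives a stronger statement on the moduli space of curves. Write $D^r_d\subset\mathcal M_{g,d}$ for the part of the locus $\{h^0(p_1+\dots+p_d)\ge r+1\}$ that dominates $\mathcal M_g$, so that $D^1_g$ is Logan's divisor.

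**Corollary** (Corollaries 5.4 and 5.5). *In the range of part (2), the class of $\overline D^r_d$ in $\overline{\mathcal M}_{g,d}$ is not tautological. No finitely generated extension of the tautological rings contains all the classes $[\overline D^2_d]$.*

We test the closure on curves of genus $h$ attached to a rational curve with elliptic tails. These degenerations, and the inequalities we use on them, are due to Eisenbud and Harris [EH83, EH86]. The limit linear series that occur have excess dimension, so the usual smoothing theorem does not apply to them. We bound the smoothable ones by a weighted normal cone, and we make the bound effective using the classical duality between a linear differential equation and its adjoint. To reach the general curve we add nodes, following an idea of Sernesi [Ser].

## 2. Conventions

We work over $\mathbb C$, with rational coefficients in Chow groups and in cohomology. We fix $g\ge2$ and $n\ge1$, and we set
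$$k=r+1,\qquad m=g-d+r .$$
We always assume that $k,m\ge1$ and $\rho=g-km\ge0$.

### 2.1. Jacobians

A line bundle on a curve of compact type has a unique $\phi$-stable twist. The restriction of $\overline{\mathcal J}^d_{g,n}(\phi)$ to $\mathcal M^{ct}_{g,n}$ is therefore independent of $\phi$, and we denote it by $\mathcal J^{ct}_{g,n}$. It is smooth and proper over $\mathcal M^{ct}_{g,n}$, and its points are curves with a line bundle of degree $d$ up to twist.

The locus $\mathcal W^r_d$ has codimension $km$ by the Brill–Noether theorem. It is irreducible by [ACGH, Chapter V] when $\rho>0$ and by [EH87] when $\rho=0$. From now on $\overline{\mathcal W}$ denotes its closure in $\mathcal J^{ct}_{g,n}$.

### 2.2. Tautological classes

Divisor classes on $\overline{\mathcal M}_{g,n}$ are tautological. The pullback of a tautological class by a gluing map is a sum of exterior products of tautological classes [GP, Appendix A].

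**Definition 2.1.** Let $\mathrm{pr}\colon\mathcal J^{ct}_{g,n+l}\to\mathcal J^{ct}_{g,n}$ be the forgetful map. A Chow class on $\mathcal J^{ct}_{g,n}$ is **tautological** if it is a linear combination of classes $\mathrm{pr}_*(\beta\cdot Q)$, where $l\ge0$, the class $\beta$ is tautological on $\mathcal M^{ct}_{g,n+l}$, and $Q$ is a product of divisor classes. A cohomology class is tautological if it is the image of such a class.

This includes the boundary strata decorated by $\psi$ and $\kappa$ classes and by classes formed from a tautological line bundle. By Grothendieck–Riemann–Roch it includes every $\mathsf w^r_d(\phi)$. The involution $L\mapsto\omega\otimes L^{-1}$ preserves tautological classes and exchanges $k$ and $m$.

An **Abel–Jacobi map** is a morphism $\alpha\colon\mathcal M^{ct}_{g,n+l}\to\mathcal J^{ct}_{g,n}$ defined by a line bundle $\mathcal O(\sum d_ip_i)$ of degree $d$. It is proper.

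**Lemma 2.2.** *Pushforward and pullback by Abel–Jacobi maps preserve tautological classes. For two such maps and any class $\beta$, the class $\alpha'^*\alpha_*\beta$ is obtained from $\beta$ by a forgetful pullback, a product with divisor classes, and a forgetful pushforward.*

*Proof.* The map $\alpha$ is a section of $\mathcal J^{ct}_{g,n+l}$ followed by $\mathrm{pr}$. The class of the section is $\theta^g/g!$ for a divisor class $\theta$ [DM, GZ], so $\alpha_*\beta=\mathrm{pr}_*(\beta\cdot\theta^g/g!)$. The other statements follow by flat base change, because $\mathcal M^{ct}_{g,n+l+l'}$ maps properly and birationally to $\mathcal M^{ct}_{g,n+l}\times_{\mathcal M^{ct}_{g,n}}\mathcal M^{ct}_{g,n+l'}$. ∎

### 2.3. Limit linear series

We use the following facts from [EH86]. In a one-parameter smoothing of a curve of compact type, a $j$-dimensional space of sections $V$ of degree $d$ on the generic fiber has an **aspect** $V_Y$ on each component $Y$. It is the space of leading terms along $Y$, and every subspace of $V_Y$ is the aspect of a subspace of $V$. At a node, the vanishing orders $v_1>\dots>v_j$ and $v'_1<\dots<v'_j$ of the two aspects satisfy
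$$v_i+v_i'\ge d .\tag{2.1}$$
The **weight** of an aspect at a point is $\sum v_i-\binom j2$, the order of vanishing of its Wronskian. On a rational component the weights add up to $j(d-j+1)$. Wronskians of vector spaces are taken up to a nonzero constant.

## 3. Linear series with large ramification

This section prepares the three ingredients of the boundary formula. In Section 3.1 we define the locus $Z$ and its normal cone. In Section 3.2 we study the linear series that will appear on the rational component. In Section 3.3 we give a criterion for a point to lie in $\overline{\mathcal W}$.

In Sections 3 and 4 we fix $h\ge2$ and a nonempty open substack $\mathcal U\subset\mathcal M_h$, and we assume that
$$k\ge2,\qquad m\ge3h+1 .$$

### 3.1. The extremal locus

Write $\mathcal J_{h,1}$ for the universal Jacobian of degree $h-1$ over $\mathcal M_{h,1}$, and $\mathcal V$ for its restriction to $\mathcal U$. For $u=(C,p,L)\in\mathcal J_{h,1}$ set
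$$\lambda_i(u)=i+\max\{v: h^0(L(-vp))\ge i\}.$$
These functions are upper semicontinuous. They satisfy $h\ge\lambda_1\ge\lambda_2\ge\dots\ge0$, and $\lambda_i=0$ for $i>h$.

**Definition 3.1.** Let $s$ be the maximum of $\lambda_1+\dots+\lambda_k$ on $\mathcal V$. The **extremal locus** $Z\subset\mathcal V$ is the closed locus where this maximum is attained. We set $N=km-s$.

Taking $L=\mathcal O((h-1)p)$ shows that $s\ge h$. By semicontinuity, each of $\lambda_1,\dots,\lambda_k$ is locally constant on $Z$.

**Lemma 3.2.** *The map $Z\to\mathcal M_{h,1}$ has finite fibers.*

*Proof.* Otherwise a fiber contains a complete irreducible curve, on which $\lambda_1$ is constant. Along it, $L((1-\lambda_1)p)$ is effective of degree $j=h-\lambda_1$. The corresponding divisors form a complete positive-dimensional subset of $\operatorname{Sym}^jC$, which must meet the ample divisor $p+\operatorname{Sym}^{j-1}C$. At a point of intersection $\lambda_1$ is larger, a contradiction. ∎

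**Construction 3.3.** Let $B$ be a small analytic chart of $\mathcal V$ at a point of $Z$, such that $\lambda_1,\dots,\lambda_k$ are constant on $Z\cap B$. From here on $\lambda_i$ denotes this constant value. Set
$$\kappa=\max(h,k),\qquad A=L(\kappa p),\qquad b_i=\kappa-i+\lambda_i,\qquad \mathbf b=\{b_1,\dots,b_k\}.$$
Then $H^1(A)=0$ and $h^0(A)=\kappa$. Choose a coordinate $z$ on a disc $|z|<2$ around $p$, depending holomorphically on $(C,p)$ alone, and a trivialization of $A$ on this disc.

Let $\mathcal G$ be the manifold of pairs $(u,V)$, where $u\in B$ and $V\subset H^0(A)$ has a basis of the form
$$f_i=z^{b_i}+\sum_{c\notin\mathbf b}F_{ic}\,z^c\qquad(1\le i\le k).$$
Let $I=\{(i,c): 0\le c<b_i,\ c\notin\mathbf b\}$, and give $(i,c)$ the **weight** $b_i-c$. All these weights are at most $2h-1$. For $k\le h$ this holds because $b_1\le 2h-1$, and for $k>h$ because $b_1\le k+h-1$ and $\mathbf b$ contains $0,\dots,k-h-1$. We have
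$$\dim\mathcal G=\dim B+k(\kappa-k),\qquad |I|=k(\kappa-k)+s .\tag{3.1}$$

The zero set of $F=(F_{ic})\colon\mathcal G\to\mathbb C^I$ consists of the spaces with vanishing orders $\mathbf b$. It maps bijectively onto $Z\cap B$, and we identify the two. Let $t\in\mathbb C^*$ act on $\mathbb C^I$ with the given weights, and let $\mathcal D$ be the closure of
$$\{(y,t,S): t\ne0,\ F(y)=t\cdot S\}\subset\mathcal G\times\mathbb C\times\mathbb C^I .$$
The **weighted normal cone** is $\mathcal N=\mathcal D\cap\{t=0\}$. It has pure dimension $\dim\mathcal G$, and
$$(Z\cap B)\times\{0\}\subset\mathcal N\subset(Z\cap B)\times\mathbb C^I .$$

We will also need to prescribe principal parts. Let $\varphi=\sum_{c<0}\varphi_cz^c$ be square integrable on $|z|=1$. Since $H^1(A)=0$, there is a section $R_u\varphi$ of $A$, holomorphic outside the unit disc, whose Laurent series has negative part $\varphi$. We take $R_u$ to be a bounded linear operator depending holomorphically on $u$, for instance integration against a Cauchy kernel for $A$.

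### 3.2. Spaces of polynomials

A $k$-dimensional subspace $V\subset\mathbb C((x^{-1}))$ whose elements have degrees $a_1,\dots,a_k$ has a unique **reduced basis**
$$g_i=x^{a_i}+\sum_{c<a_i,\ c\notin\{a_j\}}S_{ic}\,x^c .$$
We give the coordinate $S_{ic}$ the weight $a_i-c$. The **adjoint** $V^\dagger$ is the span of the ratios
$$\operatorname{Wr}(g_1,\dots,\widehat{g_i},\dots,g_k)\big/\operatorname{Wr}(g_1,\dots,g_k).$$
It is the kernel of the adjoint of the monic differential operator with kernel $V$. Hence $V^{\dagger\dagger}=V$ and $\operatorname{Wr}(V^\dagger)=\operatorname{Wr}(V)^{-1}$. The degrees of $V^\dagger$ are $k-1-a_i$. For spaces of rational functions, the vanishing orders at a finite point transform by the same rule.

Let $\Omega$ be the affine space of $k$-dimensional spaces of polynomials with degrees
$$e_i=m+i-1-\lambda_i\qquad(1\le i\le k).$$
It has dimension $N$. The Wronskian maps $\Omega$ to the monic polynomials of degree $N$, with finite fibers [EH83]. Set $\nu=\kappa+m-k$. For $U\in\Omega$ the space $x^\nu U^\dagger$ has degrees $\mathbf b$, and its coordinates indexed by $I$ define a map
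$$\sigma\colon\Omega\to\mathbb C^I .$$

**Lemma 3.4.** *The map $\sigma$ is a surjective submersion whose fibers are affine spaces. For a general $U$ in any fiber, $\operatorname{Wr}(U)$ has $N$ distinct nonzero roots.*

*Proof.* The leading coefficient of the Wronskian of a reduced basis is a nonzero constant. The coordinates of $V^\dagger$ are therefore polynomials in those of $V$, and rescaling $x$ shows that they are homogeneous of the expected weights. Being an involution, adjunction induces an isomorphism between the affine spaces of coordinates of weight at most $2h-1$. Since $e_1\ge m-h\ge 2h+1$, all coordinates of such weights are among the free coordinates on $\Omega$. This proves the first statement.

Let $u_1,\dots,u_k$ be the reduced basis of some $U\in\Omega$, and let $q_i$ be any polynomial of degree at most $i$. Since $e_i-i\ge2h$, replacing $u_i$ by $u_i+q_i$ does not change $\sigma$. Fix $x_0\in\mathbb C$ and use the coordinates $q_{ij}=q_i^{(j)}(x_0)$ for $0\le j\le i$. The value and the derivative at $x_0$ of $\operatorname{Wr}(u_1+q_1,\dots,u_k+q_k)$ are polynomials in the $q_{ij}$. Their parts of top degree are
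$$H_k\quad\text{and}\quad q_{kk}H_{k-1},\qquad\text{where } H_l=\det(q_{ij})_{1\le i\le l,\ 0\le j\le l-1}.$$

These two polynomials are coprime. Indeed, $H_k$ does not involve $q_{kk}$, so a common factor divides $H_{k-1}$. It then divides the coefficient $\pm\prod_{i<k}q_{ii}$ of $q_{k0}$ in $H_k$. But no $q_{ii}$ divides $H_{k-1}$, which contains the monomial $\prod_{i<k}q_{i,i-1}$.

A double root at $x_0$ is thus a condition of codimension at least $2$, and a root at $0$ is a condition of codimension at least $1$. Letting $x_0$ vary, we find that a general choice of the $q_i$ gives distinct nonzero roots. The second statement follows because the fibers are irreducible. ∎

### 3.3. Deforming to a general curve

Fix an elliptic curve $(E,y)$ and a nontrivial $\xi\in\operatorname{Pic}^0(E)$. Elliptic tails will be copies of $E$ attached at $y$.

Near a sheaf with $h^0=k$ and $h^1=m$, the locus $\{h^0\ge k\}$ in any family is defined by $km$ equations. We say that a family with smooth base is **transverse** at that sheaf if these equations have independent differentials.

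**Lemma 3.5.** *Let $X$ be an integral curve of arithmetic genus $g_0\le g$ whose singularities are ordinary cusps, and let $C$ be its normalization. Let $M$ be a line bundle on $X$ with $h^0=k$ and $h^1=m$. Assume that*

1. *some family of locally trivial deformations of $(X,M)$ is transverse, and*
2. *the Petri map $\mu\colon H^0(M)\otimes H^0(\omega_X\otimes M^{-1})\to H^0(\omega_X)$ is surjective.*

*Attach elliptic tails to $C$ at the preimages of the cusps and at $\ell=g-g_0$ other points, and mark $n$ further points of $C$. Consider the line bundle that is the pullback of $M$ on $C$, is trivial on the tails over the cusps, and is $\xi(y)$ on the other tails. Then the resulting point lies in $\overline{\mathcal W}$.*

*Proof.* Consider curves of arithmetic genus $g$ with nodes and cusps, together with simple rank $1$ torsion-free sheaves that are locally free at the cusps. Up to scalar automorphisms, these form a smooth stack of dimension $4g-3$. The local structure at the nodes is described in [CKV]. Let $\mathfrak W$ be the locus $\{h^0\ge k\}$ in this stack.

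Modify $(X,M)$ at distinct smooth points by $\ell$ operations, each of one of two types.

- **(a)** Attach an integral curve of genus $1$, smooth or nodal, at a smooth point $y$. Extend the sheaf by $\eta(y)$, where $\eta$ is torsion-free with $H^0(\eta)=H^1(\eta)=0$.
- **(b)** Identify two points to form a node, and push the sheaf forward.

Neither operation changes the cohomology of the sheaf, and this remains true as $(X,M)$ varies. By (1), $\mathfrak W$ is smooth of dimension $3g-3+\rho$ at every point obtained in this way.

These points form a connected family. Indeed, the tails in (a) form a connected family. It contains the nodal curve with $\eta$ equal to the pushforward of $\mathcal O_{\mathbb P^1}(-1)$, and that is the limit of (b) when the two points collide. All these points therefore lie on one irreducible component $\mathfrak W_0$.

We claim that $\mathfrak W_0$ dominates $\mathcal M_g$. Apply (b) to $\ell$ general pairs $(a_j,a'_j)$. Near the resulting sheaf, the compactified Jacobian of the resulting curve has $2^\ell$ smooth branches of dimension $g$. One of them parameterizes the sheaves
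$$\Big\{f\in M'\big(\textstyle\sum a'_j\big):\operatorname{Res}_{a'_j}f=\epsilon_j\,f(a_j)\ \text{for all }j\Big\},$$
where $M'$ is close to $M$ and the $\epsilon_j$ are small. The others are obtained by exchanging some of the $a_j$ and $a'_j$.

By Serre duality, the displayed branch is transverse unless a nonzero tensor in $\ker\mu$ vanishes at all the points $(a_j,a'_j)\in X\times X$. By (2), we have $\dim\ker\mu=km-g_0\le\ell$, so for general pairs every branch is transverse. The fiber of $\mathfrak W_0$ over this curve therefore has dimension $\rho$ at our point, and the claim follows.

Now apply (a) $\ell$ times, with $(E,\xi)$. By (1), at the resulting point $\mathfrak W_0$ is smooth over the product of the deformation spaces of the singularities. Write $E$ as $Y^2=X^3+\alpha X+\beta$. We can choose an arc in $\mathfrak W_0$, with parameter $\tau$, that smooths the nodes and deforms each cusp as
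$$Y^2=X^3+\alpha\tau^4X+\beta\tau^6 .$$
For $\tau\ne0$ it lies in $\mathcal W^r_d$. Blowing up $(\tau,X,Y)$ with weights $(1,2,3)$ replaces each cusp by a tail $E$, on which the pulled back line bundle is trivial. Adding $n$ sections gives the required point. ∎

## 4. The boundary formula for the closure

In this section we restrict $[\overline{\mathcal W}]$ to a family of curves in the boundary. The main result is Theorem 4.2. We first deduce it from two set-theoretic statements, Propositions 4.3 and 4.4, and then prove these.

**Construction 4.1.** Set $g'=g-h$, and note that $g'-N=\rho+s-h\ge0$. Define
$$\iota\colon\mathcal J_{h,1}\times\overline{\mathcal M}_{0,g'+n+1}\times\operatorname{Pic}^0(E)^N\longrightarrow\mathcal J^{ct}_{g,n}$$
as follows. Given $(C,p,L)$, a stable rational curve $R$ and line bundles $\xi_1,\dots,\xi_N$, glue $p$ to the last marking $q$ of $R$. Attach elliptic tails at the first $g'$ markings, and keep the remaining $n$ markings. Put $L$ on $C$, put $\xi_a$ on the $a$-th tail, with $\xi_a=\xi$ for $a>N$, and put the remaining degree on $R$.

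Let $R_0$ be the component of $R$ that contains $q$, and choose a coordinate $x$ on it with $x(q)=\infty$. Contracting the other components sends the other markings to a vector $\mathbf x=(x_1,\dots,x_{g'+n})$, whose entries are not all equal. The class of $\mathbf x$ modulo affine changes of $x$ is a point of $\mathbb P=\mathbb P^{g'+n-2}$. This is Kapranov's morphism [Kap]. It pulls the hyperplane class back to $\psi_q$, and it is an isomorphism over the open set $\mathbb P^\circ$ where the $x_a$ are distinct.

**Theorem 4.2.** *Let $j=\dim\mathcal J_{h,1}+\dim\mathbb P-s-\dim Z$, and let $\mathrm{pr}_1$ be the projection to $\mathcal J_{h,1}$. Then $j\ge0$, and*
$$\mathrm{pr}_{1*}\big(\psi_q^{\,j}\cdot\iota^*[\overline{\mathcal W}]\big)\big|_{\mathcal V}=\sum_ic_i\,[Z_i],\qquad c_i>0,\tag{4.1}$$
*where the $Z_i$ are the components of $Z$ of maximal dimension.*

*Proof.* We work over $\mathcal V$. Let $\Pi$ be the proper map from the source of $\iota$ to $\mathcal V\times\mathbb P$, and set $Y=\Pi(\iota^{-1}\overline{\mathcal W})$. The source and the target of $\iota$ are smooth. So $\iota^*[\overline{\mathcal W}]$ is represented by a cycle on $\iota^{-1}\overline{\mathcal W}$ of dimension
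$$D=\dim\mathcal V+\dim\mathbb P+N-km=\dim\mathcal V+\dim\mathbb P-s .$$

Fix a chart $B$ as in Construction 3.3. By Proposition 4.3, $Y$ lies over $Z$, and its preimage in $B\times\mathbb C^{g'+n}$ is contained in the image of
$$\widetilde Y=\Big\{(u,U,\mathbf x):\ (u,\sigma(U))\in\mathcal N,\ \ \operatorname{Wr}(U)=\prod_{a\le N}(x-x_a)\Big\}.$$
By Lemma 3.4 and (3.1),
$$\dim\widetilde Y=\dim\mathcal G+(N-|I|)+(g'+n-N)=D+2 .$$
By the second part of Lemma 3.4, the subset of $\widetilde Y$ where two of the $x_a$ coincide has smaller dimension. The affine changes of $x$ have orbits of dimension $2$. Hence $\dim Y\le D$, and the part of $Y$ outside $\mathbb P^\circ$ has dimension less than $D$. That part contributes nothing to $\Pi_*\iota^*[\overline{\mathcal W}]$.

Over $\mathbb P^\circ$ the map $\Pi$ is injective on $\iota^{-1}\overline{\mathcal W}$, because $\xi_1,\dots,\xi_N$ are trivial there by Proposition 4.3. The intersection is therefore proper over $\mathbb P^\circ$, and each of its components has positive multiplicity [Ful, Chapters 7 and 8]. So $\Pi_*\iota^*[\overline{\mathcal W}]$ is an effective cycle, whose support is the closure of $Y\cap(\mathcal V\times\mathbb P^\circ)$.

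By Proposition 4.4 this support maps onto $Z$, and so $j=D-\dim Z\ge0$. Now intersect with $j$ hyperplanes and push forward to $\mathcal V$. A component contributes a positive multiple of its image if that image has dimension $\dim Z$, and it contributes zero otherwise. ∎

It remains to prove the two propositions. The first is a necessary condition for smoothing.

**Proposition 4.3.** *Suppose that $\iota(u,R,\xi_1,\dots,\xi_N)\in\overline{\mathcal W}$ with $u\in\mathcal V$. Then $u\in Z$, and $\xi_1,\dots,\xi_N$ are trivial. Moreover, for every chart $B$ containing $u$ and every choice of the coordinate $x$, there is $U\in\Omega$ with*
$$\operatorname{Wr}(U)=\prod_{a\le N}(x-x_a)\qquad\text{and}\qquad(u,\sigma(U))\in\mathcal N .$$

*Proof.* Choose an arc in $\overline{\mathcal W}$ through the point, with parameter $\tau$ and smooth generic fiber. Choose a $k$-dimensional space of sections $V$ on the generic fiber. We regard its aspect $V_0$ on $R_0$ as a space of polynomials in $x$. Set
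$$P=\prod_{a\le g'}(x-x_a),\qquad P_0=\prod_{a:\ \xi_a\text{ trivial}}(x-x_a).$$

*Step 1: the aspect on $R_0$.* We claim that the Wronskian of every $l$-dimensional subspace of $V_0$ is divisible by $P^l/P_0$. Lift the subspace to a subspace of $V$. On the $a$-th tail its aspect has vanishing orders at most $d-1,d-2,\dots,d-l$ at $y$, except that the first may be $d$ when $\xi_a$ is trivial. By (2.1), the weight on the other side of that node is at least $l$, or at least $l-1$ when $\xi_a$ is trivial.

Now consider a component of $R$ other than $R_0$, and its node in the direction of $R_0$. By (2.1) and the formula for the total weight, the weight on the far side of this node is at least the sum of the weights at the other nodes of the component. The claim follows by induction along $R$.

The vanishing orders at $p$ of the aspect on $C$ are at most $d-h+1-i+\lambda_i(u)$. By (2.1) they bound the degrees of $V_0$ from above. Therefore
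$$kg'-N\le kg'-\deg P_0\le\deg\operatorname{Wr}(V_0)\le k(g'-m)+\sum_{i\le k}\lambda_i(u)\le kg'-N .$$
Equality holds throughout. Thus $u\in Z$, the bundles $\xi_1,\dots,\xi_N$ are trivial, and $\operatorname{Wr}(V_0/P)=1/P_0$. Both the vanishing orders on $C$ and the degrees of $V_0$ attain the bounds above, so $V_0/P$ has degrees $k-m-i+\lambda_i$.

By the claim for $l=k-1$, the space $U=(V_0/P)^\dagger$ consists of polynomials. Its degrees are the $e_i$, and its Wronskian is $P_0$.

*Step 2: the node $p=q$.* A neighborhood of our point in $\mathcal J^{ct}_{g,n}$ is obtained by plumbing. One deforms $(C,p,A)$ and the rest of the curve separately, glues them by $zw=t$, and identifies the trivializations of the two line bundles. Here $w$ is a coordinate at $q$, which we take to be $1/x$ on the central fiber. The line bundle on the second part has degree $d-\deg A=g'-\nu$. We concentrate this degree on $R_0$, and on the central fiber we use $P/x^\nu$ as the frame near $q$.

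Our arc now gives functions $u(\tau)$ and $t(\tau)$, with $t\neq0$ for $\tau\ne0$, and the elements of $V$ become Laurent series in $z$. Their leading terms on $C$ have vanishing orders $\mathbf b$. Their leading terms on $R_0$, in the variable $x=z/t$, form the space $x^\nu U^\dagger$, which has degrees $\mathbf b$.

Let $f_i=\sum_cf_{ic}z^c$ be the basis of $V$ with $f_{ib_j}=\delta_{ij}$. It exists and is regular at $\tau=0$, because the coefficients indexed by $\mathbf b$ are coordinates on the aspect on $C$. They are also coordinates on the aspect on $R_0$. Hence the functions $t^{-b_i}f_i(tx)$ converge, uniformly on a large circle, to the reduced basis of $x^\nu U^\dagger$. By Cauchy's estimates, the negative part $\varphi_i$ of $f_i$ is $O(t^{b_i+1})$ on $|z|=1$.

Set $f_i^0=f_i-R_{u(\tau)}\varphi_i$. This is a global section of $A$ on the genus $h$ curve given by $u(\tau)$, and it differs from $f_i$ by $O(t^{b_i+1})$. So $t^{-b_i}f_i^0(tx)$ converges, coefficient by coefficient, to the polynomial part of the $i$-th reduced basis element of $x^\nu U^\dagger$. The $f_i^0$ therefore span a point $y(\tau)\in\mathcal G$ that tends to $u$ and satisfies $t^{-1}\cdot F(y(\tau))\to\sigma(U)$. This means that $(u,\sigma(U))\in\mathcal N$. ∎

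The second proposition produces smoothable series over every point of $Z$.

**Proposition 4.4.** *For every $u_0\in Z$ there is a smooth $R$ such that $\iota(u_0,R,\mathcal O,\dots,\mathcal O)\in\overline{\mathcal W}$.*

*Proof.* Take a chart $B$ at $u_0$. By Lemma 3.4 there is $U_0\in\sigma^{-1}(0)$ whose Wronskian has distinct nonzero roots. We will construct linear series on curves of genus $h$ with $N$ cusps close to $p$.

*Step 1: the equations.* Take a point $(y,t,S)\in\mathcal D$ near $(u_0,0,0)$, and let $f_1^0,\dots,f_k^0$ be the basis given by $y$. Introduce unknowns $\pi_{ia}$, $x_a$ and $\gamma_a$ for $i\le k$ and $a\le N$, with the $x_a$ distinct and nonzero. For $t\neq0$ set
$$f_i=f_i^0+R_u\Big(\sum_a\frac{t^{b_i+1}\pi_{ia}}{z-tx_a}\Big).$$
This is a section of $A$ with at most simple poles at the points $z=tx_a$. The rescaled function
$$g_i(x)=t^{-b_i}f_i(tx)=x^{b_i}+\sum_cS_{ic}x^c+\sum_a\frac{\pi_{ia}}{x-x_a}+O(t)$$
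extends holomorphically to $t=0$ on $\mathcal D$. We impose the following $k\nu+kN$ equations:
$$\begin{aligned}&g_i\text{ vanishes to order }\nu\text{ at }0,\\ &\text{the constant term of the Laurent series of }g_i\text{ at }x_a\text{ is }\gamma_a\pi_{ia}.\end{aligned}\tag{4.2}$$

For $t\ne0$, let $X$ be the curve obtained from $C$ by creating cusps at the points $z=tx_a$. The conditions (4.2) define a line bundle $M$ on $X$ with $\chi(M)=k-m$, and $(A,\gamma)$ are local coordinates on $\operatorname{Pic}(X)$. Moreover, $(y,\pi)$ are coordinates on an open subset of the Grassmann bundle of $k$-planes of sections of $A$ with simple poles at these points. So for $t\ne0$ the equations (4.2) cut out an open subset of the relative scheme of pairs $(M,V)$, where $V\subset H^0(X,M)$ has dimension $k$.

*Step 2: transversality at $t=0$.* At $t=0$ the equations involve only $(S,\pi,x_a,\gamma)$. By (3.1), the number of these unknowns exceeds the number of equations by $N$. At each root of its Wronskian, $U_0$ has vanishing orders $0,\dots,k-2,k$, so $U_0^\dagger$ has orders $-1,1,\dots,k-1$. It has no other finite poles. Hence $x^\nu U_0^\dagger$ gives a solution with $S=0$.

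Consider a first-order deformation of this solution, with $S$ free in $\mathbb C^I$. Set $P_0=\prod_{a\le N}(x-x_a)$ and $\widetilde V=x^{-\nu}\langle g_1,\dots,g_k\rangle$. The module $P_0\widetilde V$ consists of polynomials. At each $x_a$ it has a basis made of one unit and $k-1$ multiples of $(x-x_a)^2$. The Wronskian of any $l$ of its elements is therefore divisible by $P_0^{l-1}$. Comparing degrees gives $\operatorname{Wr}(\widetilde V)=1/P_0$, and then $\widetilde V^\dagger$ consists of polynomials.

So $\widetilde V^\dagger$ is a tangent vector to $\Omega$, and it determines the deformation. The tangent space to the solutions thus embeds in the $N$-dimensional space $T_{U_0}\Omega$. It follows that the equations have independent differentials and that this embedding is an isomorphism. Since $\sigma$ is a submersion, the differentials remain independent in the variables $(\pi,x_a,\gamma)$ alone.

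*Step 3: deformation.* By the implicit function theorem, the germ $\mathcal E$ of solutions of (4.2) is the product of the germ of $\mathcal D$ with a polydisc. Its part $\mathcal E^\circ$ where $t\ne0$ is dense and is cut out transversely.

The map that sends a point of $\mathcal E$ to $(C,p,t,x_1,\dots,x_N)$ has a finite central fiber, by Lemma 3.2 and the finiteness of the Wronskian map on $\Omega$. So it has finite fibers nearby, and it is an immersion on a dense open subset of the manifold $\mathcal E^\circ$. At a point of this subset, $(M,V)$ is an isolated reduced point of the scheme of linear series on $X$. This forces $V=H^0(M)$ and makes the Petri map surjective. Both hypotheses of Lemma 3.5 therefore hold.

Choose further distinct numbers $x_{N+1},\dots,x_{g'+n}$, different from the roots of $\operatorname{Wr}(U_0)$. Apply Lemma 3.5 with the remaining tails and the markings at the points $z=tx_a$. The resulting points of $\overline{\mathcal W}$ converge to $\iota(u_0,R,\mathcal O,\dots,\mathcal O)$ as we approach the center of $\mathcal E$, where $R=(\mathbb P^1,x_1,\dots,x_{g'+n},\infty)$. ∎

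## 5. Comparison with tautological classes

In this section we prove the main theorem and its consequences for $\overline{\mathcal M}_{g,n}$.

We use the following observation twice. Let $\alpha$ be an Abel–Jacobi map, and let $Y$ be a nonzero effective cycle of pure dimension, all of whose components map onto $\overline{\mathcal W}$. If $H$ is an ample class on the moduli space of stable curves and $f=\dim Y-\dim\overline{\mathcal W}$, then
$$\alpha_*(H^f\cdot[Y])=c\,[\overline{\mathcal W}]\quad\text{with }c>0 .\tag{5.1}$$

### 5.1. Pencils

**Theorem 5.1.** *If $\min(k,m)\le2$, then the Chow class $[\overline{\mathcal W}]$ is tautological.*

*Proof.* By Serre duality we may assume that $k\le2$. If $k=1$, take $Y=\mathcal M^{ct}_{g,n+d}$, and let $\alpha$ be given by the sum of the last $d$ points.

If $k=2$, a general point of $\mathcal W^1_d$ is a complete pencil, without base points and simply branched. Take the space of simply branched admissible covers of $\mathbb P^1$ of degree $d$, with all branch fibers and one further fiber marked. Its pushforward to the moduli space of stable curves is tautological by a theorem of Faber and Pandharipande [FP]. Let $Y$ be this cycle with $n$ free markings added, and let $\alpha$ be given by the further fiber.

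In both cases we conclude by (5.1) and Lemma 2.2. ∎

### 5.2. The bielliptic class

Let $\mathcal B_h\subset\mathcal M_h$ be the irreducible locus of bielliptic curves, and let $\mathcal T_h$ be the locus of curves of gonality at most $3$. We use two known results.

- The cohomology class of $\mathcal B_{12}$ in $\mathcal M_{12}$ is not tautological [vZ].
- Every Chow class on $\mathcal M_h$ supported on $\mathcal T_h$ is tautological [PV, Section 3].

Write $s(C)$ for the maximum of $\lambda_1+\dots+\lambda_k$ over all $p$ and $L$. This is an upper semicontinuous function on $\mathcal M_h$.

**Lemma 5.2.** *Let $h\ge12$ and $k\ge3$. If $C$ is bielliptic and $C'\notin\mathcal B_h\cup\mathcal T_h$, then $s(C')<s(C)$.*

*Proof.* The bundle $L((i-\lambda_i)p)$ has $i$ sections and degree $h-1+i-\lambda_i$. A curve outside $\mathcal T_h$ has Clifford index at least $2$, since it is not a plane quintic. On such a curve we therefore have
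$$\lambda_1\le h,\qquad\lambda_i\le h-1-i\quad(2\le i\le h-2),\qquad\lambda_{h-1},\lambda_h\le1 .$$
Let $\Sigma$ be the sum of these bounds over $i\le k$, with the bound $0$ for $i>h$.

On $C$, take $p$ to be a ramification point of the bielliptic map and $L=\mathcal O((h-1)p)$. Since $h^0(2ip)\ge i$, the bounds for $i\le h-2$ are attained. Thus $s(C)\ge\Sigma$ if $k\le h-2$, and $s(C)\ge\Sigma-2$ in every case.

Suppose that on $C'$ the bound is attained for some $i\in\{3,4,5\}$. Then $C'$ has a $g^{i-1}_{2i}$, which is complete and base point free by the bound on the Clifford index. It is not birational, because Castelnuovo's bound would give $h\le10$. So it is either a triple cover of a conic or a double cover of a curve of geometric genus at most $1$, and both are excluded. Hence $s(C')\le\Sigma-\min(k-2,3)$, which proves the lemma. ∎

**Theorem 5.3.** *If $\min(k,m)\ge3$ and $\max(k,m)\ge37$, then the cohomology class of $\overline{\mathcal W}$ is not tautological.*

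*Proof.* By Serre duality we may assume that $m\ge37$. Let $h$ be any integer with $h\ge12$ and $3h+1\le m$.

Choose a proper closed subset $\mathcal B'\subset\mathcal B_h$ outside which $s(C)$ is constant on $\mathcal B_h$, and set $\mathcal U=\mathcal M_h\setminus(\mathcal T_h\cup\mathcal B')$. By the Castelnuovo–Severi inequality, $\mathcal B_h$ and $\mathcal T_h$ are disjoint. By Lemma 5.2, the extremal locus $Z$ maps onto $\mathcal B_h\setminus\mathcal B'$. After enlarging $\mathcal B'$, we may assume that every component of $Z$ dominates $\mathcal B_h$.

Let $\Lambda=\mathrm{pr}_{1*}(\psi_q^j\cdot\iota^*[\overline{\mathcal W}])$, a class on all of $\mathcal J_{h,1}$. Let $H$ be a divisor class that is ample relative to $\pi\colon\mathcal J_{h,1}\to\mathcal M_h$, and let $f=\dim Z-\dim\mathcal B_h$. By Theorem 4.2, the class $\pi_*(H^f\Lambda)$ restricts on $\mathcal U$ to $c\,[\mathcal B_h]$ with $c>0$. Since $\dim\mathcal B'<\dim\mathcal B_h$, the difference is supported on $\mathcal T_h$. So in the Chow ring of $\mathcal M_h$ we have
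$$\pi_*(H^f\Lambda)=c\,[\mathcal B_h]+(\text{a tautological class}).\tag{5.2}$$

We now express the left side through moduli of curves. Let $\alpha$ be the Abel–Jacobi map on $\mathcal M^{ct}_{g,n+g}$ given by $y_1+\dots+y_g+(d-g)p_1$, where the $y_i$ are the new markings. Write $\mathcal M^{rt}$ for the space of curves with rational tails, and let $\alpha_1\colon\mathcal M^{rt}_{h,1+h}\to\mathcal J_{h,1}$ be given by $y_1+\dots+y_h-p$. The map $\alpha_1$ is proper of degree $h!$.

The composite $\iota\circ(\alpha_1\times\mathrm{id})$ factors through $\alpha$ and the gluing map
$$\mathcal M^{rt}_{h,1+h}\times\overline{\mathcal M}_{0,g'+n+1}\times(\mathcal M^{ct}_{1,2})^{g'}\longrightarrow\mathcal M^{ct}_{g,n+g},$$
which places one new marking on each tail. Here $\operatorname{Pic}^0(E)=E$ is a fiber of $\mathcal M^{ct}_{1,2}\to\mathcal M_{1,1}$. Therefore $\alpha_1^*\Lambda$ is obtained by pulling back $\alpha^*[\overline{\mathcal W}]$ along this gluing map and integrating over complete cycles in all factors but the first.

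If the cohomology class of $\overline{\mathcal W}$ were tautological, then so would be $\alpha^*[\overline{\mathcal W}]$, by Lemma 2.2. Then $\alpha_1^*\Lambda$ would be tautological, and hence also
$$h!\,\pi_*(H^f\Lambda)=(\pi\alpha_1)_*\big((\alpha_1^*H)^f\cdot\alpha_1^*\Lambda\big).$$
For $h=12$, equation (5.2) would then contradict van Zelm's theorem. ∎

### 5.3. The loci of Logan and Müller in higher rank

Let $D^r_d$ be the union of the components of $\{h^0(p_1+\dots+p_d)\ge r+1\}\subset\mathcal M_{g,d}$ that dominate $\mathcal M_g$. For $r\ge1$ it is nonempty of pure codimension $rm$, and each of its components dominates $\mathcal W^r_d$ [ACGH, Chapters IV and V].

**Corollary 5.4.** *Under the hypotheses of Theorem 5.3, the cohomology class of $\overline D^r_d\subset\overline{\mathcal M}_{g,d}$ is not tautological.*

*Proof.* Add a free marking, and apply (5.1), Lemma 2.2 and Theorem 5.3. ∎

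By an **extension** of the tautological rings we mean a collection of subalgebras $S_{g,n}\subset H^*(\overline{\mathcal M}_{g,n})$ that contains the tautological classes. We require it to be closed under permutations of the markings, and under pushforward and pullback by forgetful and gluing maps, using tensor products on product spaces. Related notions are studied in [CLP].

**Corollary 5.5.** *No extension generated by finitely many classes contains $[\overline D^2_d]$ for all $g$ and $d$ with $\rho\ge0$.*

*Proof.* Suppose that $S$ is such an extension. Given $h\ge12$, choose $m\ge3h+1$. By (5.1), Lemma 2.2 and the proof of Theorem 5.3, $S_{h,0}$ contains the class of an algebraic cycle whose restriction to $\mathcal M_h$ is rationally equivalent to $\mathcal B_h$.

Let $h\ge16$ be even. It is shown in [ACC+, proof of Theorem B] that the pullback of such a class to $\overline{\mathcal M}_{1,h-1}\times\overline{\mathcal M}_{1,h-1}$ has a nonzero component in $H^{h-1,0}\otimes H^{0,h-1}$. So $S_{1,h-1}$ contains a class with a nonzero component of type $(h-1,0)$. That component is a holomorphic form, and it stays nonzero in the cohomology of $\mathcal M^{ct}_{1,h-1}$.

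We may enlarge $S$ so that it is generated by all the cohomology of the spaces $\overline{\mathcal M}_{g,n}$ of dimension at most some $D$. These generators are closed under gluing pullbacks. By base change and the excess intersection formula [GP, Appendix A], $S$ is obtained from them and from the tautological classes without using gluing pullbacks.

In the pure weight cohomology of the spaces $\mathcal M^{ct}_{1,l}$, consider the classes whose Hodge components $(a,b)$ all satisfy $|a-b|\le D$. They include the restrictions of the generators. They are closed under forgetful maps and under gluing with genus $0$ classes.

They are also closed under products. To see this, use the Leray spectral sequence over $\mathcal M_{1,1}$. The odd direct images have no cohomology, because the elliptic involution acts on them by $-1$. So even classes are monodromy invariants, of type $(a,a)$. Odd classes come from $H^1(\mathcal M_{1,1},-)$, and the product of two of them vanishes.

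The restriction of $S_{1,l}$ therefore consists of such classes. This is a contradiction once $h-1>D$. ∎

### 5.4. Concluding remarks

Two questions are left open. The first concerns the finitely many pairs with $3\le k,m\le36$. The bound $37$ comes from Lemma 3.4 with $h=12$, and we do not expect it to be sharp. The second is the extension of Theorem 5.1 beyond curves of compact type, where the Abel–Jacobi maps are no longer morphisms. Theorem 5.3 needs no such extension, since a tautological class on $\overline{\mathcal J}^d_{g,n}(\phi)$ restricts to a tautological class over $\mathcal M^{ct}_{g,n}$.
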